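# Limit key polynomials in finite rank: a classification and the optimal bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrera Govantes, Olalla Acosta and Spivakovsky bounded the order type of a complete set of key polynomials for a finite extension of a valued field of rank one. We solve this problem exactly in every finite rank and in all characteristics, without any henselian hypothesis. We determine all possible sequences of degrees of key polynomials, together with the positions of the limit key polynomials. We deduce the maximal number of limit key polynomials in each degree, and we show how far a good choice of generator lowers this number.

## 1. Introduction

### 1.1. Definitions

Let $(K,v)$ be a valued field of finite rank $r$ and **residue** characteristic $p\ge 0$. Fix an extension of $v$ to $\bar K$, with value group $\Gamma$. Let $\theta\in\bar K$ have degree $n$ over $K$.

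For nonconstant $f\in K[x]$ put $\epsilon(f)=\max\{v(\theta-b): f(b)=0\}$. A monic nonconstant $Q$ is a *key polynomial* if $\epsilon(f)<\epsilon(Q)$ whenever $0<\deg f<\deg Q$ [NS, No]. If $f=\sum f_jQ^j$ with $\deg f_j<\deg Q$, put $v_Q(f)=\min_j v(f_j(\theta)Q(\theta)^j)$.

A *complete sequence* is a set of key polynomials, strictly well ordered by $\epsilon$, such that every nonconstant $f$ satisfies $v_Q(f)=vf(\theta)$ for some member $Q$ with $\deg Q\le\deg f$. By induction on the degree, $f(\theta)$ is then a sum of monomials in the $Q(\theta)$, with coefficients in $K$, each of value at least $vf(\theta)$. This is the completeness property sought in [HOS].

For $\delta\in\Gamma\cup\{\infty\}$ put
$$B(\theta,\delta)=\{b\in\bar K: v(\theta-b)\ge\delta\},\qquad m_\theta(\delta)=\min\{\deg_K b: b\in B(\theta,\delta)\}.$$
The function $m_\theta$ is nondecreasing. Let $1=m_0<\dots<m_d=n$ be its values, and let $I_i=m_\theta^{-1}(m_i)$ be its *level sets*. A monic $Q$ is a key polynomial exactly when $\deg Q=m_\theta(\epsilon(Q))$. So the $m_i$ are the degrees of the key polynomials, and the $\epsilon$-values of those of degree $m_i$ are cofinal in $I_i$.

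The step $m_i\to m_{i+1}$ is *ordinary* if $I_i$ has a maximum, and a *limit step* otherwise. These steps correspond to the ordinary and limit augmentations of a Mac Lane–Vaquié chain [NN3, §1].

Record an ordinary step by the letter $[m_{i+1}/m_i]$ and a limit step by the letter $\langle m_{i+1}/m_i\rangle$. The resulting word is the **signature** $\operatorname{sig}(\theta)$. Let $\lambda(\theta)$ be the number of limit steps.

The least order type of a complete sequence is $\omega\cdot\lambda(\theta)+t$ with $1\le t<\omega$ (Proposition 2). So bounding the order type amounts to bounding $\lambda(\theta)$, the number of limit key polynomials in a shortest complete sequence.

### 1.2. Previous results

**Rank one.** For separable $\theta$, [HOS] bounds the order type by $\omega$ if $p=0$ and by $\omega\cdot(\lfloor\log_pn\rfloor+1)$ if $p>0$. There the minimal polynomial is not counted after a sequence of unbounded values. Mixed characteristic was overlooked in [HOS] and is treated in [HMOS]. For transcendental extensions of a rank one field, [HMOS] gives the bound $\omega\times\omega$, and $\omega+1$ if $p=0$.

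**Henselian fields of any rank.** The ratios of the limit steps multiply to the defect [Va, NN1]. Hence $\lambda=0$ if $p=0$, and $\lambda\le\log_pn$ otherwise. The papers [DM, DB] study the "regular" chains, which behave as in the henselian case.

**General fields of higher rank.** Complete sequences exist [NS], and the defect formula holds [NN1]. The rank one description of bounded limit steps extends to "vertically bounded" steps [NN2]. However, limit steps without defect occur, and the defect formula does not count them. A rank two example with two such steps appears in [NN1].

Mahboub's thesis [Ma] constructs key polynomials in higher rank. I know it only through the accounts in [HMOS, DM], and Proposition 5 below may overlap with it. I know of no earlier classification or optimal bound in this generality.

### 1.3. New results

For a word $\sigma$, let $|\sigma|$ be the product of its entries. The empty word has $|\sigma|=1$. Define sets of words, depending on $p$, as follows.

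* $W_0$ consists of the empty word and the one-letter words $[q]$, for integers $q\ge2$.
* For $r\ge1$, $C_r$ consists of all finite concatenations of words of $W_{r-1}$ and, if $p>0$, of letters $\langle p^k\rangle$ with $k\ge1$.
* $W_r$ consists of $C_r$ and all words $\sigma\langle n/|\sigma|\rangle$, where $\sigma\in C_r$ and $n>|\sigma|$ is an integer.

**Theorem A (classification).**

(a) If $(K,v)$ has rank $r$, then $\operatorname{sig}(\theta)\in W_r$ for every $\theta\in\bar K$, separable or not.

(b) For each $r\ge1$ and each pair of characteristics $(0,0)$, $(0,p)$, $(p,p)$, there is a valued field of rank $r$ over which every word of $W_r$ is the signature of a separable element. In the case $(0,0)$ one can take $\mathbb Q(t_1,\dots,t_r)$ with its lexicographic monomial valuation.

Let $\Lambda_{r,p}(n)$ be the maximum of $\lambda(\theta)$ over all fields of rank $r$ and residue characteristic $p$, and all $\theta$ of degree $n$. For $\ell\ge1$ define
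$$A_2(\ell)=1+2^{\ell-1},\qquad A_s(\ell)=1+\min_{\ell_1+\dots+\ell_k=\ell-1}\ \prod_i A_{s-1}(\ell_i)\quad(s\ge3).$$
Here the $\ell_i$ are positive, and the empty product is $1$. Also put
$$b_s=\min_{1\le j\le s}(s+j^2+j+1)^{1/(s+j)},$$
so that $b_1=2$, $b_2=5^{1/3}$ and $b_3=6^{1/4}$.

**Theorem B (optimal bounds).** Let $n\ge2$ and $r\ge 1$. In rank one, $\Lambda_{1,0}(n)=1$, and $\Lambda_{1,p}(n)=\lceil\log_pn\rceil$ for $p>0$.

Put $s=r$ if $p\ne2$, and $s=r+1$ if $p=2$. If $s\ge2$, then:

(a) $\Lambda_{r,p}(n)=\max\{\ell: A_s(\ell)\le n\}$.

(b) $A_s(\ell)\ge \ell+1+\max(0,\ell-s)^2$, with equality for $\ell\le2s$.

(c) The bound
$$\Lambda_{r,p}(n)\le 1+\frac{\log(n-1)}{\log b_{s-1}}$$
holds, with equality for infinitely many $n$.

Thus, for $p\neq2$, the least degrees admitting $\ell$ limit key polynomials are:

| $\ell$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | bound on $\lambda$ |
|---|---|---|---|---|---|---|---|---|---|
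| rank 2 | 2 | 3 | 5 | 9 | 17 | 33 | 65 | 129 | $1+\log_2(n-1)$ |
| rank 3 | 2 | 3 | 4 | 6 | 10 | 16 | 26 | 46 | $1+3\log_5(n-1)$ |
| rank 4 | 2 | 3 | 4 | 5 | 7 | 11 | 17 | 25 | $1+4\log_6(n-1)$ |

In rank at least two, the maximum is the same for odd $p$ as for $p=0$. Residue characteristic $2$ has exactly the effect of one more rank.

If the generator may be chosen, the rank contributes only additively. Let $w_j$ be the coarsening of $v$ of rank $j$, for $0\le j\le r$. For a finite extension $L/K$ put
$$n_j(L/K)=(w_jL:w_jK)\,[Lw_j:Kw_j],\qquad J(L/K)=\#\{1\le j\le r: n_j\ne n_{j-1}\}.$$

**Theorem C (choice of generator).** Let $L/K$ be separable of degree $n$, and let $r\ge1$.

(a) If $p>0$, some generator $\theta$ of $L/K$ has $\lambda(\theta)\le r-1+\lceil\log_pn\rceil$.

(b) If $p=0$, the minimum of $\lambda(\theta)$ over all generators equals $J(L/K)$. It is at most $r$, and the value $r$ occurs.

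The rank one upper bounds are essentially known. The new content is the classification with its converse, and the results in rank at least two.

The proofs use only standard valuation theory [EP]: the lemmas of Hensel, Krasner and Ostrowski, weak approximation, and the density of a rank one field in its henselization.

## 2. Polynomials on a ball

This section restates the theory of minimal pairs [APZ, No] in the form we need.

Let $w$ be any valuation on $\bar K$, with residue field $k$ and residue map $\operatorname{res}$. Fix $c\in\bar K^*$, and put $\gamma=wc$ and $B=\{b:w(\theta-b)\ge\gamma\}$.

For $f\ne0$, let $\mu(f)$ be the least value of a coefficient of $f(\theta+cy)\in\bar K[y]$. Let $\tilde f\in k[y]$ be the monic polynomial to which a suitable scalar multiple of $f(\theta+cy)$ reduces. The map $\mu$ is a valuation with $\mu(x-b)=\min(\gamma,w(\theta-b))$. Factoring $f$ gives
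$$\tilde f=\prod_{b\in B,\ f(b)=0}\Big(y-\operatorname{res}\frac{b-\theta}{c}\Big),\tag{1}$$
where roots are counted with multiplicity.

Choose $a\in B$ of least degree $N$ over $K$, with minimal polynomial $\phi$. Put $\kappa=K(a)w$ and $P=\tilde\phi$. The polynomial $P$ is nonconstant.

Let $e$ be the order of $\mu(\phi)$ modulo $wK(a)$, and choose $h\in K(a)$ with $wh=e\mu(\phi)$. Then $\phi(\theta+cy)^e/h$ reduces to a polynomial $\pi\in k^*P^e$.

**Lemma 1.**

(a) If $0\neq g\in K[x]$ and $\deg g<N$, then $g(\theta+cy)/g(a)$ reduces to $1$. In particular, $\operatorname{res}(g(\theta)/g(a))=1$.

(b) Let $0\ne f=\sum f_j\phi^j\in K[x]$ with $\deg f_j<N$. Then $\mu(f)=\min_j\,(wf_j(\theta)+j\mu(\phi))$. Moreover,
$$\tilde f\in k^*P^iR(\pi)$$
for some $i\ge0$ and $0\ne R\in\kappa[T]$ with $N(i+e\deg R)\le\deg f$. If $\mu(f)=0$, then $f(\theta+cy)$ reduces to an element of $\kappa[\pi]$.

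(c) For each monic $R\in\kappa[T]$ there is a monic $f\in K[x]$ of degree $eN\deg R$ with $\tilde f\in k^*R(\pi)$.

*Proof.* (a) Each root $b$ of $g$ lies outside $B$, so $w(a-b)<\gamma$. Hence $(\theta+cy-b)/(a-b)$ reduces to $1$.

(b) Let $\mu_0=\min_j(wf_j(a)+j\mu(\phi))$, and let $S$ be the set of indices attaining this minimum. By the definition of $e$, all of them are congruent modulo $e$ to a single $i$ with $0\le i<e$. It follows that $\mu_0-i\mu(\phi)=wz$ for some $z\in K(a)$.

Choose $c_1\in\bar K$ such that $\phi(\theta+cy)/c_1$ reduces to $P$. By (a), the polynomial $f(\theta+cy)/(zc_1^i)$ reduces to $P^iR(\pi)$, where
$$R=\sum_{i+el\in S}\operatorname{res}\big(f_{i+el}(a)h^l/z\big)\,T^l\ne0 .$$
Since $\pi$ is nonconstant, $P^iR(\pi)\neq0$. This proves the first two assertions. If $\mu_0=0$, then $i=0$ and we may take $z=1$.

(c) Let $D=\deg R$. Lift the coefficients of $R$ to $r_l\in K(a)$, with $r_D=1$. Choose $f_l$ of degree less than $N$ with $f_l(a)=r_lh^{D-l}$, and put $f=\sum f_l\phi^{el}$. By (a), $f(\theta+cy)/h^D$ reduces to $R(\pi)$. ∎

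**Proposition 2.** The least order type of a complete sequence is $\omega\cdot\lambda(\theta)+t$. Here $t-1$ is the number of ordinary steps that are not followed by any limit step.

*Proof.* Let $Q$ be a key polynomial with $\gamma=\epsilon(Q)<\infty$. Apply Lemma 1 with $w=v$ and $\phi=Q$. Factoring $f$ shows that $\mu(f)=vf(\theta)$ if and only if $\epsilon(f)\le\gamma$. In particular $\mu(Q)=vQ(\theta)$, so $\mu=v_Q$ on $K[x]$ by Lemma 1(b).

Thus $v_Q(f)=vf(\theta)$ if and only if $\epsilon(f)\le\epsilon(Q)$. This also holds for the minimal polynomial $Q$ of $\theta$.

If $\epsilon(f)\in I_i$, then $\deg f\ge m_i$, with equality for key polynomials. So a sequence is complete exactly when, for each $i\le d$, the $\epsilon$-values of its members of degree $m_i$ are cofinal in $I_i$.

The group $\Gamma$ embeds in lexicographically ordered $\mathbb R^r$, so each $I_i$ has cofinality $1$ or $\omega$. The least order type is the ordinal sum of these cofinalities. ∎

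## 3. Rank one

From now on, when $r\ge1$, let $w=w_1$ be the rank one coarsening of $v$. Its value group on $\bar K$ is $\Gamma/H$, where $H$ is the largest proper convex subgroup of $\Gamma$. The valuation $v$ induces a valuation $\bar v$ of rank $r-1$ on $k=\bar Kw$, with value group $H$.

For $K\subseteq F\subseteq\bar K$, let $F^h\subseteq \bar K$ be the henselization **with respect to $w$**. We write $m_\theta^F$ when the base field is $F$.

**Lemma 3.** For $\delta\in\Gamma$ we have $m_\theta^F(\delta)=m_\theta^{F^h}(\delta)$.

If $\alpha$ is separable over $F$, there is $\delta_0\in\Gamma$ such that $\alpha\in F^h(b)$ for all $b\in B(\alpha,\delta_0)$. Then $m_\alpha^F(\delta)=\deg_{F^h}\alpha$ for $\delta_0\le\delta<\infty$.

*Proof.* The ball $B(\theta,\delta)$ is $w$-open, and $F$ is $w$-dense in $F^h$. Given $b$ in the ball, approximate its minimal polynomial over $F^h$ by a monic $f\in F[x]$ of the same degree. Then $wf(b)$ is as large as we like, so $f$ has a root in the ball. This proves the first assertion. The rest follows from Krasner's lemma. ∎

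The next lemma is known in substance [HMOS, MN, Va, NN1]. We give a short proof, whose derivative argument goes back to Kaplansky [Ka].

**Lemma 4.** Suppose $v=w$. A limit step $N\to N'$ is either the last step, or else $p>0$ and $N'/N$ is a power of $p$.

*Proof.* Let $I$ be the level set of $N$, and suppose the step is not the last. Then $N'$ is attained at a finite radius. By Lemma 3 we may therefore assume that $K$ is henselian.

Put $B_\infty=\{b:w(\theta-b)>I\}$. The least degree of an element of $B_\infty$ is $N'$. Let $f$ be the minimal polynomial of such an element, and let $M$ be the number of its roots in $B_\infty$, with multiplicity. Since $I$ has no maximum, (1) gives $\tilde f=y^M$ for all large $\gamma\in I$.

Suppose that $\binom Mj\ne0$ in $k$ for some $0<j<M$. Let $\partial_jf$ be the Hasse derivative. A scalar multiple of $(\partial_jf)(\theta+cy)$ then reduces to $\binom Mjy^{M-j}$. So $\partial_jf$ is nonzero and has a root in $B(\theta,\gamma)$ for all large $\gamma\in I$. It therefore has a root in $B_\infty$, although its degree is less than $N'$. This contradiction shows that either $M=1$, or $p>0$ and $M$ is a power of $p$.

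Fix a large $\gamma\in I$ and use the notation of §2. The group $\operatorname{Aut}(\bar K/K)$ acts by isometries, and the conjugates of $B$ are equal or disjoint. Let $\tau$ be their number. The roots of $f$ are distributed equally among these balls, and so are the roots of $\phi$. Hence $N'=\tau M$ and $N=\tau\deg P$.

By Lemma 1(b), $\deg P$ divides $M$. So $N'/N=M/\deg P$ is a divisor of $M$ greater than $1$. ∎

## 4. Composite valuations and the proof of Theorem A(a)

Let $\operatorname{sig}_w(\theta)$ and $m^w$ be the signature and the degree function of $\theta$ for $w$.

Consider an ordinary step $N\to N'$ for $w$, and let $\gamma$ be the maximum of the level set of $N$. Apply §2 to $w$ and $\gamma$. The least degree of an element of the open ball $B^\circ=\{b:w(\theta-b)>\gamma\}$ is $N'>N$. So $P(0)\ne0$ by (1).

We call
$$\zeta=\pi(0)=\operatorname{res}\big(\phi(\theta)^e/h\big)\in k^*$$
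the *residual element* of the step. Let $\tau$ be its signature over $(\kappa,\bar v)$.

**Proposition 5.** The word $\operatorname{sig}(\theta)$ is obtained from $\operatorname{sig}_w(\theta)$ by keeping every limit letter and replacing each ordinary letter by a word $\tau^*$ of the following form.

* If $e=1$, then $\tau^*=\tau$.
* If $e>1$, then either $\tau^*=[e]\tau$, or $\tau=[q]\tau'$ and $\tau^*=[eq]\tau'$.

In particular, $\tau^*$ and $\tau$ have the same limit letters.

*Proof.* View each $\gamma\in\Gamma/H$ as a coset in $\Gamma$. The $w$-ball of radius $\gamma$ about $\theta$ is the union of the balls $B(\theta,\delta)$ with $\delta\in\gamma$. Each of these contains every $w$-ball about $\theta$ of radius $\gamma'>\gamma$. Hence
$$\min_{\delta\in\gamma}m_\theta(\delta)=m^w(\gamma),\qquad m_\theta(\delta)\le m^w(\gamma')\quad(\delta\in\gamma<\gamma'\le\infty).$$
So $m_\theta$ takes every value of $m^w$. It is constant on the coset $\gamma$ unless $\gamma$ is the maximum of a level set of $m^w$. Thus limit steps for $w$ remain limit steps for $v$, between the same degrees.

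It remains to compute $m_\theta$ on the coset $\gamma=vc+H$ belonging to an ordinary step. Write $\pi=\zeta+\sum_{j\ge1}\pi_jy^j$. For $\eta\in H\cup\{\infty\}$ put
$$D_\eta=\{y\in k:\bar vy\ge\eta\},\qquad \psi(\eta)=\min_{j\ge1,\ \pi_j\ne0}(\bar v\pi_j+j\eta).$$
Since $H$ is divisible, $\psi$ is an increasing bijection of $H\cup\{\infty\}$. Its inverse is $\xi\mapsto\max_j(\xi-\bar v\pi_j)/j$.

By the Newton polygon, for $z\in k$ the polynomial $\pi-z$ has a root in $D_\eta$ if and only if $\bar v(\zeta-z)\ge\psi(\eta)$. Therefore
$$\pi(D_\eta)=\{z\in k:\bar v(\zeta-z)\ge\psi(\eta)\}.\tag{2}$$

Let $B_\eta=B(\theta,vc+\eta)$ for $\eta\in H$, and let $B_\infty=B^\circ$. By (1), a nonzero $f\in K[x]$ has a root in $B_\eta$ if and only if $\tilde f$ has a root in $D_\eta$. In the notation of Lemma 1(b), this holds if and only if $T^iR(T)$ has a root in the ball (2).

Put $\xi=\psi(\eta)$. There are two cases.

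* If $\xi\le\bar v\zeta$, the ball (2) contains $0$. Then $\phi$ has a root in $B_\eta$.
* If $\xi>\bar v\zeta$, the root must be a root of $R$. Then $\deg f\ge eN\,m_\zeta^\kappa(\xi)$, and Lemma 1(c) shows that this degree is attained.

So the least degree of an element of $B_\eta$ is
$$N\quad\text{if }\xi\le\bar v\zeta,\qquad\qquad eN\,m^\kappa_\zeta(\xi)\quad\text{if }\xi>\bar v\zeta .\tag{3}$$
For $\eta=\infty$ this gives $N'=eN[\kappa(\zeta):\kappa]$.

We have $m_\zeta^\kappa(\xi)=1$ for $\xi\le\bar v\zeta$. Hence (3) has the same steps as $m_\zeta^\kappa$, with an extra factor $e$ immediately after $\bar v\zeta$. If $e>1$, this factor is a new ordinary step, unless $\bar v\zeta$ is the maximum of the first level set of $m^\kappa_\zeta$. In that case it merges with the first step of $\zeta$, which is ordinary. ∎

*Proof of Theorem A(a).* First observe that
$$[q]\tau'\in W_s\ \Longrightarrow\ [eq]\tau'\in W_s\qquad\text{for all integers }e\ge1.$$
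This is clear for $s=0$. For a word of $C_s$, apply induction to its first nonempty factor. For a word $\sigma\langle n/|\sigma|\rangle$, apply the previous case to $\sigma$ and replace $n$ by $en$.

Now use induction on $r$. For the trivial valuation, the signature is empty or $[n]$.

Let $r\ge1$. If the residue characteristic of $w$ is positive, it equals $p$. So by Lemma 4, every limit letter of $\operatorname{sig}_w(\theta)$, except possibly a final one, has the form $\langle p^k\rangle$.

By induction, each residual element has signature $\tau\in W_{r-1}$. The observation above and $[e]\in W_0\subseteq W_{r-1}$ give $\tau^*\in C_r$. Since $|\operatorname{sig}(\theta)|=n$ is an integer, Proposition 5 gives $\operatorname{sig}(\theta)\in W_r$. ∎

**Remark.** The upper bounds also apply to an arbitrary valuation $\nu$ on $K[x]$ extending $v$. Extend $\nu$ to $\bar K[x]$ compatibly with $v$, and define $\epsilon$ using $\nu(x-b)$. Let $Q$ be a key polynomial, and let $\theta$ be a root with $\nu(x-\theta)=\epsilon(Q)$. Then $\nu(x-b)=v(\theta-b)$ whenever $\deg_Kb<\deg Q$. So the steps of $\nu$ up to degree $\deg Q$ form the word $\operatorname{sig}(\theta)\in W_r$.

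## 5. Proof of Theorem A(b)

Call a field $(K,v)$ of rank $r$ *universal* if, over every finite extension $F$ of $K$, every word of $W_r$ is the signature of a separable element. The trivially valued fields $\mathbb Q$ and $\mathbb F_p$ are universal, because number fields and finite fields have separable extensions of every degree.

For $r\ge1$, call $\alpha$ *$w$-unibranched* over $F$ if it is separable over $F$ and $\deg_{F^h}\alpha=\deg_F\alpha$.

**Lemma 6 (lifting).** Let $\zeta\in k$ be separable over $Fw$. There is a $w$-unibranched $\theta$ over $F$ whose signature equals that of $\zeta$ over $(Fw,\bar v)$.

*Proof.* Every $z\in k$ has a lift whose degree over $F$ is $\deg_{Fw}z$: take a suitable root of a monic lift of its minimal polynomial. No lift has smaller degree, even over $F^h$. Let $\theta$ be such a lift of $\zeta$. It is $w$-unibranched.

For $\delta\in H$, the ball $B(\theta,\delta)$ is the full preimage under $\operatorname{res}$ of the $\bar v$-ball of radius $\delta$ about $\zeta$. So $m_\theta^F(\delta)=m_\zeta^{Fw}(\delta)$. Below $H$ the function $m^F_\theta$ equals $1$, and above $H$ it equals $\deg_{Fw}\zeta$. ∎

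The next lemma generalizes a use of Krasner's lemma in [AGNR].

**Lemma 7 (concatenation).** Let $\alpha$ be $w$-unibranched over $F$, with signature $\sigma$. Let $\beta$ be $w$-unibranched over $F(\alpha)$, with signature $\tau$. For $c\in F^*$ of large value, $\theta=\alpha+c\beta$ is $w$-unibranched over $F$, with signature $\sigma\tau$.

*Proof.* Let $N=\deg_F\alpha$. Take $\delta_0$ as in Lemma 3, and choose $c$ with $v(c\beta)\ge\delta_0$. For $\delta\le\delta_0$ we have $m^F_\theta(\delta)=m^F_\alpha(\delta)$, and this equals $N$ at $\delta_0$.

For $\delta_0\le\delta<\infty$, every $b\in B(\theta,\delta)$ satisfies $\alpha\in F^h(b)$. Applying Lemma 3 to $F$ and to $F(\alpha)$ gives
$$m_\theta^F(\delta)=m_\theta^{F^h}(\delta)=N\,m_\theta^{F^h(\alpha)}(\delta)=N\,m_\beta^{F(\alpha)}(\delta-vc).$$
Finally, $\alpha\in F^h(\theta)$, so
$$\deg_{F^h}\theta=N\deg_{F^h(\alpha)}\beta=N\deg_{F(\alpha)}\beta\ge\deg_F\theta .$$
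Hence $\theta$ is $w$-unibranched, and the preceding formula also holds at $\delta=\infty$. ∎

**Lemma 8 (the final letter).** Suppose $F$ has a discrete rank one valuation $u$ inequivalent to $w$. Let $\alpha$ be $w$-unibranched over $F$, with signature $\sigma$, and let $n>N=|\sigma|$. Then some separable $\theta$ has signature $\sigma\langle n/N\rangle$ over $F$.

*Proof.* Take $\delta_0$ as in Lemma 3. Choose a monic $g_0\in F[x]$ of degree $n$ that has $\alpha$ as a simple root. By weak approximation, there are monic $g\in F[x]$ of degree $n$ that are Eisenstein for $u$ and arbitrarily $w$-close to $g_0$.

By Hensel's lemma, a sufficiently close $g$ has a simple root $\theta\in F^h(\alpha)\cap B(\alpha,\delta_0)$. This root is separable of degree $n$ over $F$.

For $\delta\le\delta_0$ we have $m^F_\theta(\delta)=m^F_\alpha(\delta)$. For $\delta_0\le\delta<\infty$, Lemma 3 gives $N\le m_\theta^F(\delta)=m_\theta^{F^h}(\delta)\le N$. So the only further step is a limit step $N\to n$. ∎

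**Criterion.** A field $K$ of rank $r\ge1$ is universal if the following conditions hold.

1. $(Kw,\bar v)$ is universal.
2. $K$ has a discrete rank one valuation inequivalent to $w$.
3. If $r=1$ and $p>0$, then over every finite extension of $K$, each letter $\langle p^k\rangle$ is the signature of a $w$-unibranched element.

Indeed, for $r\ge2$ we have $\langle p^k\rangle\in W_1\subseteq W_{r-1}$. So in all cases, Lemmas 6 and 7 realize every word of $C_r$ by a $w$-unibranched element over every finite extension. Condition 2 passes to finite extensions, and Lemma 8 then realizes the rest of $W_r$.

Suppose $K'$ is universal of rank $r-1$, and that $p=0$ or $r\ge2$. Give $K'(t)$ the composite of the $t$-adic valuation with the valuation of $K'$. The $(t-1)$-adic valuation satisfies condition 2, so $K'(t)$ is universal. Starting from $\mathbb Q$, this settles the case $p=0$. For $p>0$, it remains to construct universal fields of rank one.

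Let $(k_0,w)$ be $\mathbb F_p$ with the trivial valuation, or $\mathbb Q$ with the $p$-adic valuation normalized by $wp=1$. Let
$$K=k_0\big(z,\ s_1^{1/p^\infty},\ s_2^{1/p^\infty},\dots\big),$$
where $z,s_1,s_2,\dots$ are indeterminates. Give $K$ the monomial valuation in which the values $wz,ws_1,ws_2,\dots$ lie in $(0,1)$ and are, together with $1$, linearly independent over $\mathbb Q$.

The residue field is $\mathbb F_p$, so condition 1 holds. The $z$-adic valuation gives condition 2. We check condition 3 with a variant of Abhyankar's classical Artin–Schreier example.

Let $F/K$ be finite, and let $q=p^k$. Generators of $F/K$ are algebraic over a subfield involving only finitely many of the $s_j$. So for some $s=s_j$ we can write $F=F'(s^{1/p^\infty})$ with $ws\notin\mathbb Q\cdot wF'$. Then $F$ is the increasing union of the fields $F_i=F'(s^{1/q^i})$, and
$$wF_i=wF'\oplus\mathbb Z\,q^{-i}ws .$$

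Let $\theta$ be a root of the separable polynomial $f=x^q-x-s^{-1}$, and put $a_i=\sum_{l=1}^is^{-1/q^l}\in F_i$. In the multinomial expansion of $(a_i+X)^q$, all mixed terms have integer coefficients divisible by $p$. They therefore vanish, or contribute coefficients of value at least $1-ws>0$. Modulo polynomials with coefficients of positive value,
$$f(a_i+X)\equiv X^q-X-s^{-1/q^i}.$$
The Newton polygon gives $w(\theta-a_i)=-q^{-i-1}ws$. Hence $m_\theta^F(\delta)=1$ for all $\delta<0$.

If $w(\theta-b)\ge0$, then $w(b-a_i)=-q^{-i-1}ws$, which has order $q$ modulo $wF_i$. So $\deg_{F_i}b\ge q$ for all $i$, and hence $\deg_Fb\ge q$. Thus $m_\theta^F(\delta)=q$ for $0\le\delta\le\infty$.

So $\theta$ has signature $\langle q\rangle$. By Lemma 3, $\deg_{F^h}\theta\ge m_\theta^{F^h}(0)=q$, so $\theta$ is $w$-unibranched. This proves condition 3, and with it Theorem A(b). ∎

## 6. Proof of Theorem B

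By Theorem A, this is a problem about words. Let $N_r(\ell)$ be the least value of $|\sigma|$ among words $\sigma\in W_r$ with at least $\ell$ limit letters. Define $M_r(\ell)$ in the same way using $C_r$. An empty minimum is $\infty$.

**Rank one and part (a).** Deleting the last letter of a nonempty word of $W_r$ leaves a word of $C_r$, by induction on $r$. Conversely, a word of $C_r$ can be extended by one limit letter to any larger integer degree.

So for $\ell\ge1$, there is a word of $W_r$ with $|\sigma|=n$ and at least $\ell$ limit letters if and only if
$$n\ge N_r(\ell)=1+M_r(\ell-1).\tag{4}$$
For $r\ge2$, the words of $C_r$ are exactly the concatenations of words of $W_{r-1}$. Hence
$$M_r(\ell)=\min_{\ell_1+\dots+\ell_k=\ell}\ \prod_iN_{r-1}(\ell_i).\tag{5}$$

We have $M_1(0)=1$. For $\ell\ge1$, we have $M_1(\ell)=p^\ell$ if $p>0$, and $M_1(\ell)=\infty$ if $p=0$. With (4), this gives the rank one statements.

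If $p=2$, then $N_1=A_2$. If $p\ne2$, then $N_1(1)=2$ and $N_1(\ell)\ge2^\ell$ for all $\ell$. In that case $M_2(\ell)=2^\ell$ and $N_2=A_2$. In both cases, (4) and (5) give $N_r=A_s$. This proves (a).

**Part (b).** Put $F_s(\ell)=\ell+1+\max(0,\ell-s)^2$. We claim that $F_s(a)F_s(b)\ge F_s(a+b)$ for integers $a\ge b\ge1$. With $x=\max(0,a-s)$ and $y=\max(0,b-s)$,
$$\begin{aligned}F_s(a)F_s(b)-F_s(a+b)&\ge ab+(b+1)x^2+(a+1)y^2-(x+b)^2\\&=b\,(a-b+x^2-2x)+(a+1)y^2 .\end{aligned}$$
The factor $a-b+x^2-2x$ is negative only when $a=b$ and $x=1$. Then $y=1$, and the last expression equals $1$. This proves the claim.

Now $F_s(\ell)=1+F_{s-1}(\ell-1)$ and $F_1(1)=2$. So the claim gives $A_2\ge F_2$, and then $A_s\ge F_s$ by induction on $s$.

For $s=2$, equality for $\ell\le4$ is read from the values $2,3,5,9$. Let $s\ge3$. The case $\ell=1$ is trivial. For $2\le\ell\le2s-1$, induction gives
$$A_s(\ell)\le1+A_{s-1}(\ell-1)=F_s(\ell).$$
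Finally,
$$A_s(2s)\le1+A_{s-1}(s-1)A_{s-1}(s)=1+s(s+2)=F_s(2s).$$

**Part (c).** We first show that
$$b_s^{\,2s+1}\le b_{s-1}^{\,2s}\qquad(s\ge2).\tag{6}$$
Write $b_{s-1}=D^{1/l}$, where $l=s-1+j$, $D=l+1+j^2$ and $1\le j\le s-1$. Then $b_s\le(D+1)^{1/(l+1)}$. So it suffices to prove $(2s+1)\,l\ln(D+1)\le2s(l+1)\ln D$. This is equivalent to
$$(2s+1)\,l\,\ln(1+1/D)\le(s+1-j)\ln D.\tag{7}$$
Since $j(s-j)\ge s-1$, we have
$$(s+1-j)D=(s+1)(l+1)+j\big(j(s-j)-s\big)\ge(s+1)\,l .$$
So the left side of (7) is at most $2(s+1)l/D\le2(s+1-j)$. This proves (7) when $D\ge8$, because $\ln 8>2$.

If $D\le7$, then $j=1$ and $2\le s\le5$. In these cases (7) reads $5^5\le4^6$, $6^7\le5^8$, $7^9\le6^{10}$ and $8^{11}\le7^{12}$. All four hold, so (6) is proved.

Next we prove, by induction on $s\ge2$, that for all $\ell\ge1$
$$\text{(i)}\ \ A_s(\ell)\ge1+b_{s-1}^{\ell-1},\qquad\qquad\text{(ii)}\ \ A_s(\ell)\ge b_s^{\ell}.$$
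For $s=2$, (i) is an equality. For $s\ge3$, it follows from (ii) for $s-1$ and the recursion. For (ii) there are three ranges.

* If $\ell\ge2s+1$, then (i) and (6) give $A_s(\ell)\ge b_s^{(2s+1)(\ell-1)/(2s)}\ge b_s^\ell$.
* If $s<\ell\le2s$, use (b) and the definition of $b_s$.
* If $\ell\le s$, use (b) and the chain
$$(\ell+1)^{1/\ell}\ge(s+1)^{1/s}\ge(s+3)^{1/(s+1)}\ge b_s .$$
The middle inequality says that $(1+\frac2{s+1})^s\le s+1$. It holds for $s\ge7$ because $\exp(2)<8$, and for $2\le s\le6$ by direct evaluation.

Inequality (i) and part (a) give the bound in (c).

For $s=2$, equality holds at every $n=1+2^k$. For $s\ge3$, part (b) gives $A_{s-1}(l)=D=b_{s-1}^{\,l}$. So $A_s(kl+1)\le1+D^k$, and equality holds in (c) at every $n=1+D^k$. ∎

## 7. Proof of Theorem C

Let $L=K(\theta)$, and let $N_0<\dots<N_d$ be the values of $m^w$. Let $\kappa_i$ be the set of $w$-residues of the elements $g(\theta)$ with $g\in K[x]$, $\deg g<N_i$ and $wg(\theta)\ge0$.

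For $i<d$, let $a_i$ be an element of least degree in a $w$-ball about $\theta$ whose radius lies in the level set of $N_i$. Put $a_d=\theta$. By Lemma 1(a), $\kappa_i=K(a_i)w$ for every such choice. So we have a tower of fields
$$Kw=\kappa_0\subseteq\dots\subseteq\kappa_d=Lw .$$

**Lemma 9.**

(a) If $N_i\to N_{i+1}$ is an ordinary step with residual element $\zeta_i$, then $\kappa_{i+1}=\kappa_i(\zeta_i)$.

(b) For an element purely inseparable over a valued field of characteristic $p>0$, all entries of the signature are powers of $p$.

*Proof.* (a) Use the notation of §4, and write $h=h_0(a)$ with $\deg h_0<N_i$. Applying Lemma 1(a) at both levels gives
$$\zeta_i=\operatorname{res}\frac{\phi(\theta)^e}{h_0(\theta)}=\operatorname{res}\frac{\phi(a_{i+1})^e}{h_0(a_{i+1})}\in\kappa_{i+1}.$$
Conversely, let $\deg g<N_{i+1}$ and $wg(\theta)=0$. Then $g$ has no root in $B^\circ$, so $\mu(g)=wg(\theta)=0$. Setting $y=0$ in the last assertion of Lemma 1(b) gives $\operatorname{res}g(\theta)\in\kappa_i[\zeta_i]$.

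(b) Let $f$ be the minimal polynomial of the element. Apply Lemma 1(b) to any ball of finite radius about the element. All roots of $f$ lie in this ball, so
$$\deg f=\deg\tilde f=(i+e\deg R)\deg P\le(i+e\deg R)N\le\deg f .$$
Hence $N$ divides $\deg f$, which is a power of $p$. ∎

**Construction of a good generator.** Call a limit letter *exceptional* unless $p>0$ and its entry is a power of $p$. We show by induction on $r\ge0$ that $L/K$ has a generator with at most $r$ exceptional letters. For $r=0$ any generator works.

Let $r\ge1$, and let $E$ be the separable closure of $Kw$ in $Lw$. By induction, $E/Kw$ has a generator $\zeta$ with at most $r-1$ exceptional letters.

Choose $\theta_0\in L$ with residue $\zeta$, and a generator $\theta_1$ of $L/K$. By separability, $\theta=\theta_0+c\theta_1$ generates $L$ for all but finitely many $c\in K$. Taking $wc$ large, we obtain a generator $\theta$ with residue $\zeta$.

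Suppose $\zeta\notin Kw$. Then the first step of $\theta$ for $w$ is ordinary, with $\gamma=0$. Taking $\phi=x$ and $h=1$ shows that its residual element is $\zeta$. So $\kappa_1=E$, and each later residual element $\zeta_i$ is purely inseparable over $\kappa_i$. If instead $\zeta\in Kw$, then $\kappa_0=E$, and this holds for every residual element.

By Lemma 9(b), the purely inseparable residual elements contribute no exceptional letters. If $Kw$ has characteristic zero, they contribute no limit letters at all. By Proposition 5 and Lemma 4, the exceptional letters of $\theta$ are those of $\zeta$, together with at most one final letter. This completes the induction.

**Part (a).** Suppose this generator has $k$ non-exceptional limit letters. Then $p^k\le n$, and the inequality is strict if an exceptional letter occurs. In either case $\lambda(\theta)\le r-1+\lceil\log_pn\rceil$.

**Part (b).** Let $p=0$. We use induction on $r$. For $r=0$, both $\lambda$ and $J$ vanish.

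Let $r\ge1$. Put $\iota=1$ if $n_1\ne n_0=n$, and $\iota=0$ otherwise. For $j\ge1$ we have $n_j(L/K)=(wL:wK)\,n_{j-1}(Lw/Kw)$. Hence
$$J(L/K)=\iota+J(Lw/Kw).$$

Let $\theta$ be any generator. Ostrowski's lemma gives $\deg_{K^h}\theta=n_1$. The proof of Lemma 4 used only that $N'$ is attained at a finite radius. Since $p=0$, it shows that a limit step for $w$ must have an unbounded level set. By Lemma 3, the number of limit steps for $w$ is therefore $\iota$.

If $\iota=1$, then $a_{d-1}$ can be chosen arbitrarily $w$-close to $\theta$. Each residue of an element $g(\theta)$ is then also the residue of some $g(a_{d-1})$, so $\kappa_{d-1}=Lw$.

The numbers $n_j$ are multiplicative in towers, so $J$ is subadditive in towers. Proposition 5, Lemma 9(a) and the induction hypothesis now give
$$\lambda(\theta)=\iota+\sum_i\lambda(\zeta_i)\ \ge\ \iota+\sum_iJ(\kappa_{i+1}/\kappa_i)\ \ge\ J(L/K),$$
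where the sums run over the ordinary steps for $w$.

In the construction of a good generator we now have $E=Lw$. Choose $\zeta$ with $\lambda(\zeta)=J(Lw/Kw)$. Then $\lambda(\theta)=\iota+\lambda(\zeta)=J(L/K)$.

Finally, we show that $J=r$ occurs. Over the fields $\mathbb Q(t_1,\dots,t_r)$ of §5, put $f_0=x-1$ and $f_r=xf_{r-1}-t_r$. The polynomial $f_r$ has degree $r+1$ and is irreducible, since $-f_r$ is monic and linear in $t_r$.

Let $\theta_r$ be its root with $v$-residue $1$. The $w$-residue of $\theta_r$ is the simple root $\theta_{r-1}$ of $xf_{r-1}$. By Hensel's lemma, the extension generated by $\theta_r$ has ramification index $1$ for $w$, and its residue extension is generated by $\theta_{r-1}$. By induction $n_j=r+1-j$ for all $j$, so $J=r$. ∎
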